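\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D}

\title{The bi-conical vector model at arbitrary ratio of ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the fate of the large-$N$ conformal manifold of the $O(m)\times O(N-m)$ vector model for every value of $m/N$. We compute the beta function along the manifold at order $1/N$ for $2<d<6$, $d\neq4$. It never vanishes identically, and for $d\geq(9+\sqrt{33})/6$ it has exactly one bi-conical zero. We locate this zero and express the dimensions of the single and double trace scalars in terms of $d$ and $m/N$. For $3<d<4$ and any unequal ranks, the smaller group is broken at all non-zero temperatures. In $d=3$ a sextic coupling is marginal as well. We compute its beta function at order $1/N$, exactly in both couplings, and classify all the fixed points on the enlarged manifold. Apart from the $O(N)$ model and decoupled theories, exactly one has a stable vacuum for each $m/N$. It is infrared attractive in both marginal directions, and it annihilates with another fixed point at $d=3-\mathcal O(1/N)$.
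\end{abstract}

\section{Introduction}

Two vector fields with $O(m)\times O(N-m)$ invariant quartic interactions form the basic model of competing order parameters \cite{NKF,CPV}. Besides the decoupled and $O(N)$ invariant fixed points, the model has a fully coupled one, called bi-conical. Near four dimensions this conformal field theory (CFT) can break its internal symmetry at arbitrarily high temperature \cite{Thermal}.

For $N\to\infty$ at fixed $m/N$, the bi-conical point lies on a line of fixed points. Chai, Rabinovici, Sinha and Smolkin \cite{CRSS} computed its anomalous dimensions at order $1/N$ in general $d$. Their formulas contain the critical couplings, which they could eliminate only for $m=N/2$, by symmetry. (The equal rank theory also belongs to the MN family, whose large rank expansion was studied in \cite{HS}.) They left open whether the line is lifted for general ranks, and whether it survives in a special dimension between two and three. They also proposed that the bi-conical point defines a new CFT in $d=3$.

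Later progress has concerned the opposite regime, in which one rank stays finite. The $O(N)\times\mathbb Z_2$ model in $d=3$ was treated with the functional renormalization group (RG) in \cite{HRS}. Komargodski and Popov \cite{KP} found its $1/N$ beta function in general $d$ and showed that a sextic coupling is needed in $d=3$. Smolkin and Yung \cite{SY} derived its effective potential and exponents. The extension to $M\ll N$ additional scalars is given in \cite{CHRS}; see also \cite{U1}. In this regime the small sector does not affect the propagator of the Hubbard--Stratonovich (HS) field.

Here we solve the problem at order $1/N$ for arbitrary $m/N$. The beta function on the conformal manifold is \eqref{betat}. It shows that the manifold is always lifted, and it fixes the critical couplings. This gives the explicit dimensions \eqref{dims}, and it establishes thermal order for all unequal ranks in $3<d<4$. It also corrects the dimension of the marginal operator given in \cite{CRSS}.

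Our main result concerns $d=3$. There the sextic beta function \eqref{betah}, which is linear in the sextic coupling when one rank is finite, becomes a cubic polynomial. It has three bi-conical zeros for every $m/N$, and we show that exactly one of them has a stable vacuum. Thus the proposed three-dimensional CFT exists in the $1/N$ expansion for every ratio of ranks. Its sextic coupling is not zero, and this changes its spectrum at order $1/N$ even for equal ranks.

We obtain the flow from the divergences of the effective action in background fields, as was done for other vector models in \cite{GRS,SY}. Cubic beta functions for sextic couplings are known in the tricritical $O(N)$ model \cite{Pisarski} and in large-$N$ gauge theories \cite{AJM,DLN}. Our test of vacuum stability is that of Bardeen, Moshe and Bander \cite{BMB}, applied to the zeros of a beta function as in \cite{DLN}.

Section \ref{sec:setup} derives a flow equation for the potential. Section \ref{sec:general} applies it in general $d$, and section \ref{sec:three} in $d=3$. Section \ref{sec:disc} explains how the two cases join and extends the flow to more than two vectors. Appendix \ref{app:exp} contains the one integral that we need, and Appendix \ref{app:checks} compares our results with known limits.

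\section{Setup}
\label{sec:setup}

Let $\phi_1$ and $\phi_2$ have $Nx_1=m$ and $Nx_2=N-m$ components, and set
\begin{equation}
q=x_1x_2\in(0,\tfrac14]\,,\qquad \rho_i=\tfrac12\phi_i^2\,.
\end{equation}
On the large-$N$ conformal manifold the matrix of quartic couplings has rank one \cite{Thermal,CRSS}. The interaction is then proportional to $(e_1\rho_1+e_2\rho_2)^2$, and one HS field $\sigma$ suffices. We consider
\begin{equation}
S=\int d^dz\,\Big(\tfrac12\sum_i(\partial\phi_i)^2+U\Big),\qquad
U=\sigma(e_1\rho_1+e_2\rho_2-r)-\tfrac u2\sigma^2+W(\rho_1,\rho_2)\,,
\label{action}
\end{equation}
where $W$ is a polynomial. Throughout, $2<d<6$ and $d\ne4$.

\subsection{The conformal manifold}

The manifold is $r=u=W=0$. The scale of $(e_1,e_2)$ can be absorbed in $\sigma$, so the manifold is a circle with coordinate
\begin{equation}
t=e_2/e_1\,.
\end{equation}
The $O(N)$ model is at $t=1$. At $t=0$ and $t=\infty$ one vector is free. We call a fixed point bi-conical if $t<0$.

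The field $\sigma$ imposes the constraint $e_1\rho_1+e_2\rho_2=0$. Terms of $W$ that vanish on the constraint line can be removed by a shift of $\sigma$. Two single trace scalars remain: $\sigma$, of dimension $2$, and the bilinear along the constraint line, of dimension $d-2$. As in \cite{CRSS} we call them $\sigma_+$ and $\sigma_-$. The operator conjugate to $t$ is $\sigma_+\sigma_-$. We will use
\begin{equation}
s_k=\sum_ix_ie_i^k\,,\qquad \omega_i=\frac{x_ie_i^2}{s_2}\,,\qquad \nu=\frac{s_3}{s_2}=\sum_i\omega_ie_i\,,
\end{equation}
and the constants
\begin{gather}
a=\frac{(d-1)(d-2)}2\,,\qquad
b=\frac{\Gamma(2-\frac d2)\,\Gamma(\frac d2-1)^2}{(4\pi)^{d/2}\,\Gamma(d-2)}\,,\qquad
K=\frac{2}{(4\pi)^{d/2}\,\Gamma(\frac d2)}\,,\nonumber\\
c=\frac{4K}{d\,b}=-\frac{4\,\Gamma(d-2)\sin\frac{\pi d}2}{\pi\,\Gamma(\frac d2+1)\,\Gamma(\frac d2-1)}\,.
\end{gather}
Note that $d(d-3)=2(a-1)$, that $c\neq0$, and that $c>0$ for $d<4$.

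\subsection{Flow of the potential at order $1/N$}

We treat $\rho_i$ as independent fields, tied to $\frac12\phi_i^2$ by Lagrange multipliers $\lambda_i$. The action is then quadratic in $\phi_i$. In a background $(\sigma,\bar\phi_i)$ with $\bar\phi_i^2=\mathcal O(N)$, the leading effective action is
\begin{equation}
\Gamma_0=\int d^dz\,\Big(\sum_i\big(\tfrac12E_i-\lambda_i\rho_i\big)+U\Big)+\frac N2\sum_ix_i\,\mathrm{Tr}\log(-\partial^2+\lambda_i)\,,
\label{G0}
\end{equation}
where $E_i=(\partial\bar\phi_i)^2+\lambda_i\bar\phi_i^2$. It is evaluated at the stationary point
\begin{equation}
\lambda_i=\frac{\partial U}{\partial\rho_i}\,,\qquad 2\rho_i=\bar\phi_i^2+Nx_iG_i(z,z)\,,\qquad G_i=(-\partial^2+\lambda_i)^{-1}.
\label{gap}
\end{equation}

Since $\Gamma_0=\mathcal O(N)$, the next order $\Gamma_1$ is the Gaussian integral around this configuration. After the fluctuations of $\phi_i$ are integrated out, the quadratic action is
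\begin{equation}
\sum_i\Big(-\tfrac12\delta\lambda_i\,\Pi_i\,\delta\lambda_i-\delta\lambda_i\,\delta\rho_i+e_i\,\delta\sigma\,\delta\rho_i\Big)+\tfrac12\,\delta\rho^TW''\delta\rho-\tfrac u2\,\delta\sigma^2\,,
\label{quad}
\end{equation}
where $W''$ is the Hessian of $W$ and
\begin{equation}
\Pi_i(z,z')=\tfrac12Nx_i\,G_i(z,z')^2+\bar\phi_i(z)\cdot\bar\phi_i(z')\,G_i(z,z')\,.
\label{Pi}
\end{equation}

We cut off the momentum $p$ of the auxiliary fields at $\Lambda$. Power divergences are absorbed by tuning the relevant couplings, and we need only the logarithm. Its coefficient is a local scalar of dimension $d$. Derivatives of $\sigma$ and $\rho_i$ can enter such a scalar only as total derivatives, so we take $\sigma$, $\rho_i$ and $\lambda_i$ constant. To retain the kinetic term, we let $\bar\phi_i$ rotate in a plane, $\bar\phi_i\propto(\cos k_i\cdot z,\sin k_i\cdot z,0,\dots)$. The kernel \eqref{Pi} is then translation invariant. The divergence is polynomial in $\lambda_i$, so we may compute it for $\lambda_i>0$.

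Appendix \ref{app:exp} shows that $\Pi_i(p)=\frac12Nx_i\,b\,p^{d-4}F_i(p)$, where
\begin{equation}
F_i=\Big(1+\frac{4\lambda_i}{p^2}\Big)^{\frac{d-3}2}+\frac{y_i}{p^{d-2}}\Big(1-\frac{4\lambda_i}{d\,p^2}\Big)+\frac{2(4-d)}{d\,bNx_i}\frac{E_i}{p^d}+\dots,\qquad y_i=\frac{4\rho_i}{bNx_i}\,.
\label{F}
\end{equation}
The omitted terms fall faster than $p^{-d}$, or are of order $p^{-d}$ with zero angular average.

Up to a sign, the determinant of \eqref{quad} is
\begin{equation}
e_1^2\Pi_1+e_2^2\Pi_2+\Pi_1\Pi_2W_\parallel+u\det(1+\Pi W'')\,,\qquad
W_\parallel=\Big(e_2\frac{\partial}{\partial\rho_1}-e_1\frac{\partial}{\partial\rho_2}\Big)^2W\,,
\end{equation}
with $\Pi=\mathrm{diag}(\Pi_1,\Pi_2)$. We will need $u$ only when $W=0$. Dropping a field independent factor, the density of $\Gamma_1$ is therefore $\frac12\int\frac{d^dp}{(2\pi)^d}\log\D$, where
\begin{equation}
\D=\sum_i\omega_iF_i+\frac{Nqb}{2s_2}\,p^{d-4}F_1F_2\,W_\parallel+\frac{2u}{Nbs_2}\,p^{4-d}\,.
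\label{D}
\end{equation}
Let $[\,\cdot\,]_d$ be the coefficient of $p^{-d}$ at large $p$, with dimensionful couplings treated as perturbations. The divergence is $\frac K2[\log\D]_d\log\Lambda$. It consists of a term linear in $E_i$ and a polynomial in $\sigma$ and $\rho_i$.

Both parts can be absorbed in $\Gamma_0$. By stationarity, a rescaling $\bar\phi_i\to(1+\delta)\bar\phi_i$ changes $\Gamma_0$ by $\delta\int E_i$, and a change $\delta U$ changes it by $\int\delta U$. Hence, with $\mu$ the RG scale,
\begin{equation}
\gamma_{\phi_i}=\frac{c\,(4-d)}{4N}\frac{e_i^2}{s_2}\,,\qquad\qquad
\mu\frac{dU}{d\mu}=-\frac K2\,[\log\D]_d\Big|_{E_i=0}\,.
\label{master}
\end{equation}
Here $\sigma$ has not been rescaled, and classical scaling is not included. The rest of the paper is an analysis of \eqref{master}.

\section{Fixed points in general dimension}
\label{sec:general}

\subsection{The beta function}

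Take $u=0$ and $W=\sum_iw_i\rho_i$, so that $\lambda_i=e_i\sigma+w_i$ and $W_\parallel=0$. A monomial $\lambda^jy^\ell$ contributes to \eqref{master} if $2j+\ell(d-2)=d$. Apart from $j=\ell=1$, this requires $j=0$ and $d=2\ell/(\ell-1)=3,\frac83,\frac52,\dots$. Away from these exceptional dimensions,
\begin{equation}
[\log\D]_d\Big|_{E_i=0}=-\frac4d\sum_i\omega_i\lambda_iy_i-2(d-3)\sum_i\omega_iy_i\sum_j\omega_j\lambda_j\,.
\label{lin}
\end{equation}
Equation \eqref{master} becomes $\mu\,dU/d\mu=\sum_{ij}\rho_iM_{ij}\lambda_j$, that is,
\begin{equation}
\mu\frac{de}{d\mu}=Me\,,\qquad \mu\frac{dw}{d\mu}=Mw\,,\qquad
M_{ij}=\frac{2c}{Ns_2}\,e_i^2\big(\delta_{ij}+(a-1)\,\omega_j\big)\,.
\label{M}
\end{equation}
In particular,
\begin{equation}
\mu\frac{de_i}{d\mu}=\frac{2c}{Ns_2}\,e_i^2\big(e_i+(a-1)\nu\big)\,,\qquad
\beta_t=\frac{2c}{Ns_2}\,t\,(e_2-e_1)\big(e_1+e_2+(a-1)\nu\big)\,.
\label{betae}
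\end{equation}
Setting $e=(1,t)$, we obtain
\begin{equation}
\boxed{\ \beta_t=\frac{2c}N\;t\,(t-1)\;\frac{x_1(a+t)+x_2t^2(1+at)}{(x_1+x_2t^2)^2}+\mathcal O(1/N^2)\,.\ }
\label{betat}
\end{equation}

In an exceptional dimension, a marginal $W$ of degree $\ell$ must be included. It does not change \eqref{betat}. Indeed, $W_\parallel$ has degree $\ell-2$, so it could produce a term $\sigma\rho_i$ only for $\ell=3$. It would then have to multiply the term $2(d-3)\lambda_i/p^2$ of $F_i$, which vanishes in $d=3$.

The function \eqref{betat} is never identically zero. The conformal manifold is therefore lifted for every $d$ and every ratio of ranks.

Besides $t=0,1,\infty$, the fixed points are the real roots of the cubic numerator. Its coefficients are positive, so these roots are negative, $t=-\tau$. In $d=3$ the cubic equals $(1+t)(x_1+x_2t^2)$, and $\tau=1$ for all ranks. For $d\neq3$ the condition is
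\begin{equation}
\frac{x_2}{x_1}=R(\tau)\equiv\frac{a-\tau}{\tau^2(a\tau-1)}\,.
\label{R}
\end{equation}
The function $R$ is positive only for $\tau$ between $a$ and $1/a$, where it runs from $0$ to $\infty$. On this interval
\begin{equation}
\frac{R'}R=\frac{2a(\tau+\tau^{-1})-3a^2-1}{(a-\tau)(a\tau-1)}\,.
\end{equation}
The denominator is positive. The numerator increases from $(1-a)(3a-1)$ at $\tau=1$ to $1-a^2$ at either end. So $R$ is decreasing for $a>1$ and increasing for $\frac13\le a<1$, and it has two extrema for $a<\frac13$. The value $a=\frac13$ corresponds to
\begin{equation}
d_*=\frac{9+\sqrt{33}}6\approx2.457\,.
\end{equation}
For $d\geq d_*$ there is thus exactly one bi-conical zero for each $m/N$. For $d<d_*$ there are three in an interval around $m/N=\frac12$, and one outside it.

At $d=d_*$ and equal ranks, the cubic is $(1+t)^3/6$. The anomalous dimension of $\sigma_+\sigma_-$ vanishes there because three fixed points merge. It does not signal the survival of the line, a possibility raised in \cite{CRSS}.

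\subsection{Anomalous dimensions}

At a bi-conical point we normalize $e_1e_2=-1$ with $e_1>0$. By \eqref{betae}, $e_1+e_2=-(a-1)\nu$. The moments obey $s_{k+2}=(e_1+e_2)s_{k+1}+s_k$ with $s_0=1$, and so
\begin{equation}
\frac{s_1}{s_2}=a\nu\,,\qquad \frac{s_4}{s_2}=1-(a-1)\nu^2\,,\qquad n\equiv\frac1{s_2}=1+a(a-1)\nu^2\,.
\label{moments}
\end{equation}
The identity $s_2-s_1^2=q(e_1-e_2)^2$ now relates $\nu$ to the ranks:
\begin{equation}
\frac{m(N-m)}{N^2}=\frac{1-a\nu^2}{\big(4+(a-1)^2\nu^2\big)\big(1+a(a-1)\nu^2\big)^2}\,.
\label{nu}
\end{equation}
For $d\geq3$ the right side decreases from $\frac14$ to $0$ as $\nu^2$ grows from $0$ to $1/a$, so this cubic equation determines $\nu^2$ uniquely.

In this subsection $d$ is not exceptional. For $\sigma_\pm^2$ we also exclude the special values of $d$ at which the operator is degenerate with another primary at $N=\infty$.

\subsubsection*{Single trace scalars}

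At the fixed point \eqref{betae} gives $Me=(2cn/N)\,e$. This running is undone by rescaling $\sigma$, so $\gamma_+=-2cn/N$. The other eigenvalue of $M$ governs $w$ modulo $e$ and is therefore $\gamma_-$. By \eqref{moments},
\begin{equation}
\mathrm{tr}\,M=\frac{2cn}N\Big(e_1^2+e_2^2+(a-1)\frac{s_4}{s_2}\Big)=\frac{2cn}N(a+1)\,,
\end{equation}
and hence $\gamma_-=2acn/N$.

\subsubsection*{Double trace scalars}

The anomalous dimension of $\sigma_+\sigma_-$ is $\beta_t'$. We differentiate \eqref{betae}, using $e_2\,\partial\nu/\partial e_2=\omega_2(3e_2-2\nu)$ and $(e_2-e_1)\omega_2=\nu-e_1$:
\begin{equation}
\gamma_{+-}=\frac{2cn}N\Big(e_2(e_2-e_1)+(a-1)(\nu-e_1)(3e_2-2\nu)\Big)=\frac{2cn}N\Big(3a-1-2a(a-1)\nu^2\Big).
\end{equation}

For $\sigma_+^2$ we expand $\log\D$ to first order in $u$. We need the $\sigma^2/p^4$ term in the reciprocal of
\begin{equation}
\sum_i\omega_iF_i=1+2(d-3)\,\nu\,\frac\sigma{p^2}+2(d-3)(d-5)\,\frac{s_4}{s_2}\frac{\sigma^2}{p^4}+\dots\,.
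\end{equation}
Together with the rescaling of $\sigma$, it gives
\begin{equation}
\gamma_{++}=2\gamma_++\frac{c\,d(d-3)}{Ns_2}\Big(2(d-3)\nu^2-(d-5)\frac{s_4}{s_2}\Big).
\end{equation}

For $\sigma_-^2$ we take $W$ quadratic and work to first order in it. On the constraint line $\rho=(e_2,-e_1)\,v$ we have $W=\frac12W_\parallel v^2$ and $y_1-y_2=4s_1v/(bNq)$. There are two contributions to \eqref{master}. The first comes from the term $\partial W/\partial\rho_i$ in $\lambda_i$. It equals $2\gamma_-W$, because on the constraint line $\rho$ is a left eigenvector of $M$ with eigenvalue $\gamma_-$. The second comes from $W_\parallel$ in \eqref{D}. The part of $F_1F_2/\sum_i\omega_iF_i$ quadratic in $y$ is $-\omega_1\omega_2(y_1-y_2)^2p^{4-2d}$, and so
\begin{equation}
\gamma_{--}=2\gamma_-+\frac{2cd}N\,\frac{e_1^2e_2^2\,s_1^2}{s_2^3}\,.
\end{equation}

Substituting \eqref{moments}, we arrive at
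\begin{equation}
\begin{aligned}
\gamma_+&=-\frac{2cn}N\,,&\qquad
\gamma_{++}&=\frac{cn}N\,(4-d)\Big(d^2-4d-1-\tfrac12d(d-1)(d-3)^2\nu^2\Big),\\
\gamma_-&=\frac{2acn}N\,,&
\gamma_{--}&=\frac{2acn}N\,\big(2+a\,d\,\nu^2\big)\,,\qquad
\gamma_{+-}=\frac{2cn}N\,(3a+1-2n)\,.
\end{aligned}
\label{dims}
\end{equation}
With \eqref{nu}, no unknown coupling remains. The ratio $\gamma_-/\gamma_+=-\frac12(d-1)(d-2)$ is independent of the ranks. At $\nu=0$ four of these expressions agree with the equal rank results of \cite{CRSS}. The exception is $\gamma_{+-}$, which we discuss in Appendix \ref{app:checks}.

\subsection{Thermal order for $3<d<4$}

At $N=\infty$ and zero temperature there is a flat direction, $\sigma=0$ and $\bar\phi_1^2=\tau\bar\phi_2^2$. Along it $\D=1+Yp^{2-d}$ exactly, with $Y=\sum_i\omega_iy_i\geq0$. After power divergences are subtracted, $\Gamma_1$ gives the potential
\begin{equation}
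V=\frac{\pi K}{2d\,\sin\frac{\pi d}{d-2}}\;Y^{\frac d{d-2}}\,.
\label{V}
\end{equation}
The coefficient is positive for $3<d<4$, so the vacuum is at the origin, as in the $O(N)\times\mathbb Z_2$ model \cite{KP}.

At temperature $T$ both squared masses $\lambda_i=e_i\sigma$ must be non-negative. Since $e_1e_2<0$, this forces $\sigma=0$ at leading order. The constraint and \eqref{gap} then give the hyperbola of thermal vacua found in \cite{Thermal},
\begin{equation}
\tau\bar\phi_2^2-\bar\phi_1^2=N(x_1-\tau x_2)\,\frac{\Gamma(\frac d2-1)\,\zeta(d-2)}{2\pi^{d/2}}\,T^{d-2}\,.
\label{hyp}
\end{equation}
The pattern of symmetry breaking depends on the sign of $x_1-\tau x_2$, which we can now compute. By \eqref{R},
\begin{equation}
x_1-\tau x_2=x_1\,\frac{a(\tau^2-1)}{\tau(a\tau-1)}\,.
\end{equation}
Here $a>1$, so $R$ is decreasing with $R(1)=1$. If $x_2<x_1$, then $\tau>1$ and the right side of \eqref{hyp} is positive. Subleading corrections select a point on the hyperbola, but at every point $\bar\phi_2^2$ is at least of order $NT^{d-2}$. The smaller group is therefore broken at all $T>0$, for every $3<d<4$ and every $m/N\ne\frac12$.

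\section{Three dimensions}
\label{sec:three}

\subsection{The sextic beta function}

In $d=3$ the operator $\sigma_-^3$ is marginal, and the large-$N$ conformal manifold is two-dimensional. We have $b=\frac18$, $K=\frac1{2\pi^2}$ and $y_i=32\rho_i/(Nx_i)$. In this section we normalize $s_2=1$ and define
\begin{equation}
\kappa=\frac{32}{3\pi^2N}\,,\qquad \chi=e_1y_2-e_2y_1\,,\qquad W=\frac{Nq}{64}\,f(\chi)\,,\qquad f=\frac h6\,\chi^3\,.
\end{equation}
The variable $\chi$ represents $\sigma_-$. On the constraint line,
\begin{equation}
y_1=-x_2e_2\,\chi\,,\qquad y_2=x_1e_1\,\chi\,.
\label{line}
\end{equation}
Every invariant sextic potential reduces to this form after a shift of $\sigma$.

Now $W_\parallel=16f''/(Nq)$, so $\D=\sum_i\omega_iF_i+f''F_1F_2/p$. At $E_i=0$ this is
\begin{gather}
\D=1+\frac{A_1}p+\frac{A_2}{p^2}+\frac{A_3-\frac43\sum_i\omega_i\lambda_iy_i}{p^3}+\dots,\nonumber\\
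A_1=f''+\sum_i\omega_iy_i\,,\qquad A_2=f''\,(y_1+y_2)\,,\qquad A_3=f''\,y_1y_2\,.
\end{gather}
The flow equation \eqref{master} becomes
\begin{equation}
\mu\frac{dU}{d\mu}=\kappa\sum_ie_i^2\,\rho_i\frac{\partial U}{\partial\rho_i}-\frac1{12\pi^2}\big(A_1^3-3A_1A_2+3A_3\big)\,.
\label{flow3}
\end{equation}

The first term rescales $\rho_i$ at the rate $\kappa e_i^2$. Restoring $s_2=1$ by a rescaling of $\sigma$ gives $\mu\,de_i/d\mu=\kappa e_i(e_i^2-s_4)$. By \eqref{line}, the argument of $f$ is then rescaled at the rate
\begin{equation}
\kappa\,(e_1^2+e_2^2-s_4)=\kappa\,e_1^2e_2^2\,,
\end{equation}
which contributes $3\kappa e_1^2e_2^2\,h$ to $\beta_h$. In the second term we substitute \eqref{line}:
\begin{gather}
A_1=(h+A)\,\chi\,,\qquad A_2=Bh\,\chi^2\,,\qquad A_3=-q\,e_1e_2\,h\,\chi^3\,,\nonumber\\
A\equiv q\,e_1e_2\,(e_2-e_1)\,,\qquad B\equiv x_1e_1-x_2e_2\,.
\end{gather}
With $(e_1,e_2)=(1,t)/\sqrt{x_1+x_2t^2}$, the complete flow at order $1/N$ is
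\begin{equation}
\boxed{\ \begin{aligned}
\beta_t&=\kappa\,\frac{t\,(t^2-1)}{x_1+x_2t^2}\,,\\
\beta_h&=\frac{3\kappa}q\Big(q\,e_1e_2\,(e_1e_2+3)\,h+3Bh\,(h+A)-(h+A)^3\Big).
\end{aligned}\ }
\label{betah}
\end{equation}
No expansion in $t$ or $h$ has been made.

\subsection{Fixed points and vacuum stability}

A zero of \eqref{betah} need not have a ground state. At $N=\infty$ this is decided by minimizing the energy over Gaussian states \cite{BMB}. By \eqref{G0} and \eqref{gap}, a state with masses $m_i\geq0$ and condensates $\bar\phi_i$ has
\begin{equation}
\rho_i=\frac12\bar\phi_i^2-\frac{Nx_im_i}{8\pi}\,,\qquad \mathcal E=W+\sum_i\frac{Nx_im_i^3}{24\pi}\,.
\end{equation}
At fixed $\rho_i$, the minimum is at $m_i=0$ if $\rho_i\geq0$, and at $\bar\phi_i=0$ otherwise. The energy density on the constraint line is thus
\begin{equation}
\mathcal E(\chi)=\frac N{384}\Big(q\,h\,\chi^3+\frac{\pi^2}4\sum_ix_i\max(-y_i,0)^3\Big).
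\label{energy}
\end{equation}
The conformal vacuum is stable if $\mathcal E>0$ for both signs of $\chi$. If $\mathcal E<0$ anywhere, the energy is unbounded below. We go through the zeros of $\beta_t$ in turn.

\subsubsection*{The line $t=-1$}

Here $A=2q$ and $B=1$, so
\begin{equation}
\beta_h=\frac{3\kappa}q\,P(h)\,,\qquad P(h)=3h^2+4qh-(h+2q)^3\,.
\label{P}
\end{equation}
Since $y_1=x_2\chi$ and $y_2=x_1\chi$, stability requires
\begin{equation}
0<h<\frac{\pi^2}4(1-2q)\,.
\label{window}
\end{equation}
The upper limit lies between $q$ and $h_1=\frac52(1-2q)$. For all $0<q\le\frac14$,
\begin{gather}
P(0)=-8q^3<0\,,\qquad P(q)=q^2(7-27q)>0\,,\nonumber\\
P(h_1)=\tfrac{25}8-\tfrac{35}4q-\tfrac{25}2q^2+27q^3>\tfrac5{32}\,.
\end{gather}
The leading term of $P$ is $-h^3$. It follows that $P$ has three simple real roots: a negative one, one larger than $h_1$, and a middle root $h_*$ with
\begin{equation}
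0<h_*<q\,,\qquad P'(h_*)>0\,.
\end{equation}
Only $h_*$ satisfies \eqref{window}.

\subsubsection*{The line $t=1$}

Here $\beta_h=(3\kappa/q)\,h\,Q(h)$ with $Q=4q+3(x_1-x_2)h-h^2$. Stability requires $-\frac{\pi^2}4x_2^2<h<\frac{\pi^2}4x_1^2$. The zero $h=0$ is the $O(N)$ model. For the other two zeros, note that
\begin{equation}
Q\big(\tfrac52x_1^2\big)=x_1\big(4-\tfrac{23}2x_1+15x_1^2-\tfrac{25}4x_1^3\big)\geq x_1\big(4-\tfrac{23}2x_1+\tfrac{35}4x_1^2\big)>0\,,
\end{equation}
because the last quadratic has negative discriminant. Exchanging $x_1$ and $x_2$ gives $Q(-\frac52x_2^2)>0$. Since $Q$ is concave and $\frac{\pi^2}4<\frac52$, both of its roots are unstable.

\subsubsection*{The lines $t=0$ and $t=\infty$}

At $t=0$ we have $\beta_h=(3\kappa/q)\,h^2(3\sqrt{x_1}-h)$, and $\mathcal E$ is bounded below only for $0\le h\le\frac{\pi^2}4\sqrt{x_1}$. The zero $h=0$ is a critical vector model times free fields. The other zero is unstable. The case $t=\infty$ follows by exchanging the two vectors.

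\medskip
This completes the classification. \emph{For every $m/N$, the point $(t,h)=(-1,h_*)$ is the only zero of \eqref{betah} with a stable vacuum, apart from the $O(N)$ model and the decoupled theories.}

At this point the Jacobian of \eqref{betah} is triangular, with positive eigenvalues $2\kappa$ and $3\kappa P'(h_*)/q$. The fixed point is therefore infrared attractive in both marginal directions. Since the Jacobian is non-degenerate, higher orders in $1/N$ shift the fixed point but cannot remove it. On the line $t=-1$, its basin of attraction is the interval between the outer roots of $P$, which contains $h=0$.

\subsection{Scaling dimensions}

To find the relevant exponents we turn on $r$ and take $f=\frac16h_*\chi^3+\frac12f_2\chi^2+f_1\chi$. The constraint now gives $y_1=x_2\chi+32r/N$ and $y_2=x_1\chi-32r/N$.

The first term of \eqref{flow3}, with the rescaling of $\sigma$, makes $r$, $f_1$ and $f_2$ run at the rates $-\kappa$, $\kappa$ and $2\kappa$. The second term is a homogeneous cubic in $\chi$, $r$ and $f_2$. At linear order in the deformations it is proportional to $\chi^2$, so it affects only $f_2$. The mixing matrix is therefore triangular, and its remaining diagonal entry follows from
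\begin{equation}
\frac{\partial}{\partial f_2}\big(A_1^3-3A_1A_2+3A_3\big)=3\chi^2\big((h_*+2q)^2-2h_*-q\big)\,.
\end{equation}
Define $Z=\big(2h_*-(h_*+2q)^2\big)/q$, and label each eigenoperator by the corresponding diagonal entry. The fundamental fields and all relevant or nearly marginal singlet scalars have dimensions
\begin{equation}
\begin{aligned}
\Delta_{\phi_1}=\Delta_{\phi_2}&=\tfrac12+\tfrac18\kappa\,,&\qquad \Delta_{\sigma_+}&=2-\kappa\,,&\qquad \Delta_{\sigma_+\sigma_-}&=3+2\kappa\,,\\
\Delta_{\sigma_-}&=1+\kappa\,,& \Delta_{\sigma_-^2}&=2+(5+3Z)\kappa\,,& \Delta_{\sigma_-^3}&=3+(12+9Z)\kappa\,.
\end{aligned}
\label{dims3}
\end{equation}

For equal ranks, $h_*=\frac12+v$ and $Z=-4v^2$, where $v\approx-0.2696$ is the middle root of $v^3-v=\frac14$. Then
\begin{equation}
h_*\approx0.2304\,,\qquad \Delta_{\sigma_-^2}\approx2+\frac{4.46}N\,,\qquad \Delta_{\sigma_-^3}\approx3+\frac{10.14}N\,.
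\end{equation}
Setting $d=3$ in the general formula of \cite{CRSS}, or in \eqref{dims}, would instead give $\Delta_{\sigma_-^2}\approx2+2.16/N$. That value corresponds to $h=0$, which is not a fixed point.

\section{Discussion}
\label{sec:disc}

We have found the $1/N$ flow on the whole conformal manifold of the bi-conical model, for any ratio of ranks, and shown that it selects a unique stable bi-conical CFT in $d=3$. These are results of the $1/N$ expansion at fixed $m/N$. They do not tell us the smallest $N$ for which the CFT exists. Nor do they cover tricritical theories with no HS field, which are not on this manifold. We end with two further consequences of the calculation.

\subsection*{Crossing three dimensions}

When $d-3=\mathcal O(1/N)$, the classical dimension of $h$ competes with \eqref{P}. The shift of $t$ from $-1$ is then of higher order, and
\begin{equation}
\beta_h=2(d-3)\,h+\frac{32}{\pi^2Nq}\,P(h)\,.
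\end{equation}
The fixed points solve
\begin{equation}
\frac{\pi^2qN}{16}\,(3-d)=\frac{P(h)}h=-h^2+(3-6q)h+4q-12q^2-\frac{8q^3}h\,.
\end{equation}
For $h>0$ the right side is strictly concave, tends to $-\infty$ at both ends, and is positive at $h=q$.

As $N(d-3)\to+\infty$, the root $h_*$ tends to zero and becomes the fixed point of section \ref{sec:general}. The CFT of section \ref{sec:three} is thus the continuation of the bi-conical point of the $4-\epsilon$ expansion. Below three dimensions $h_*$ merges with the largest root and becomes complex at
\begin{equation}
d_c=3-\frac{16}{\pi^2qN}\,\max_{h>0}\frac{P(h)}h\,.
\end{equation}
For equal ranks $d_c\approx3-4.25/N$. A similar collision occurs in the tricritical $O(N)$ model \cite{Pisarski,YD}.

For $d<d_c$ only the negative root remains, and it tends to zero as $N(3-d)\to+\infty$. So for $\frac83<d<3$ the formulas of section \ref{sec:general} describe a different branch, whose vacuum is unstable. This agrees with the sign of \eqref{V} in that range.

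\subsection*{More than two vectors}

Consider any number of vectors coupled to several HS fields, $U=\sum_{i,A}e_{iA}\,\sigma_A\rho_i$, in a non-exceptional dimension. Choose the $\sigma_A$ so that $\sum_ix_ie_{iA}e_{iB}=\delta_{AB}$. The conformal manifold is the Grassmannian of projectors $\mathcal P_{ij}=\sqrt{x_ix_j}\sum_Ae_{iA}e_{jA}$.

Now $\D=\det_{AB}\big(\sum_ix_ie_{iA}e_{iB}F_i\big)$. Equation \eqref{lin} holds with $\omega_i\to\mathcal P_{ii}$ in the first term and $\omega_i\omega_j\to(\mathcal P_{ij})^2$ in the second. The vectors $\sqrt{x_i}\,e_{iA}$ then run with the symmetric matrix $\hat M=\partial\mathcal A/\partial\mathcal P$, where
\begin{equation}
\mathcal A=\frac cN\bigg(\sum_i\frac{(\mathcal P_{ii})^2}{x_i}+\frac{d(d-3)}3\sum_{i,j}\frac{(\mathcal P_{ij})^3}{\sqrt{x_ix_j}}\bigg).
\end{equation}
Hence $\mu\,d\mathcal P/d\mu=(1-\mathcal P)\hat M\mathcal P+\mathcal P\hat M(1-\mathcal P)$, which is the gradient flow of $\mathcal A$.

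For one HS field this reduces to the first equation in \eqref{betae}. At a fixed point $e_i(e_i+(a-1)\nu)$ takes the same value for all non-zero $e_i$, so these take at most two distinct values. Up to free fields, every such fixed point is a critical $O(N)$ model or one of the bi-conical points found above.

\appendix

\section{Large momentum expansion}
\label{app:exp}

We drop the index $i$ and write $G_0=G(z,z)=\Gamma(1-\frac d2)\lambda^{d/2-1}/(4\pi)^{d/2}$. The Fourier transform of $G^2$ is
\begin{equation}
I(p)=\frac{\Gamma(2-\frac d2)}{(4\pi)^{d/2}}\int_0^1d\xi\,\big(\lambda+\xi(1-\xi)p^2\big)^{\frac d2-2}.
\end{equation}
We extend the integral to the two zeros of $\lambda+\xi(1-\xi)p^2$, which are a distance $\sqrt{1+4\lambda/p^2}$ apart. The extended integral is an Euler beta function. The two added intervals contribute equally, and we subtract them using the variable $v=\lambda+\xi(1-\xi)p^2$:
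\begin{equation}
I(p)=b\,p^{d-4}\Big(1+\frac{4\lambda}{p^2}\Big)^{\frac{d-3}2}-\frac{2\,\Gamma(2-\frac d2)}{(4\pi)^{d/2}\,p^2}\int_0^\lambda\frac{v^{\frac d2-2}\,dv}{\sqrt{1+4(\lambda-v)/p^2}}\,.
\end{equation}
At large $p$ the second term, including its sign, is
\begin{equation}
\frac{2G_0}{p^2}\Big(1-\frac{4\lambda}{d\,p^2}\Big)+\mathcal O(p^{-6})\,.
\end{equation}

The background term of \eqref{Pi} is $\frac12\bar\phi^2\sum_\pm\big((p\pm k)^2+\lambda\big)^{-1}$. Through order $p^{-4}$ its angular average is
\begin{equation}
\frac{\bar\phi^2}{p^2}+\frac{\bar\phi^2}{p^4}\Big(\frac{4-d}d\,k^2-\lambda\Big)=\frac{\bar\phi^2}{p^2}\Big(1-\frac{4\lambda}{d\,p^2}\Big)+\frac{4-d}d\,\frac E{p^4}\,,
\end{equation}
where $E=(k^2+\lambda)\bar\phi^2$. Adding $\frac12Nx\,I(p)$ and using $\bar\phi^2+NxG_0=2\rho$ gives \eqref{F}.

\section{Comparison with known limits}
\label{app:checks}

\paragraph{Two loops in $d=4-\epsilon$.} This test applies to all ranks. Normalize the quartic couplings $\alpha_{ij}$ as in \cite{CRSS}, so that the conformal manifold is $\alpha_{ij}=e_ie_j$ with $s_2=1$. On the manifold, the $1/N$ part of the two-loop beta functions \cite{CPV} is
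\begin{equation}
\delta\beta_{ij}=\frac{e_ie_j}N\Big(2\epsilon\,(e_i+e_j)^2-\epsilon^2\big(\tfrac12e_i^2+\tfrac12e_j^2+4e_ie_j+2(e_i+e_j)\nu\big)\Big).
\end{equation}
The $N=\infty$ flow does not rotate the eigenvectors of $\sqrt{x_ix_j}\,\alpha_{ij}$. Up to a multiple of $e_j$, first order perturbation theory therefore gives
\begin{equation}
\mu\frac{de_j}{d\mu}=\sum_ix_ie_i\,\delta\beta_{ij}=\frac{e_j^2}N\Big(\big(2\epsilon-\tfrac12\epsilon^2\big)e_j+\big(4\epsilon-6\epsilon^2\big)\nu\Big).
\end{equation}
This agrees with \eqref{betae}, since $c=\epsilon-\frac14\epsilon^2+\dots$ and $a-1=2-\frac52\epsilon+\dots$.

\paragraph{One small rank.} For $x_2\to0$, \eqref{betat} reduces to $(2c/N)\,t(t-1)(t+a)$, the result of \cite{KP}. In $d=3$ set $h=q^2g/7680$, so that $W=g\,(\phi_2^2)^3/(6!\,N^2)$ in this limit. Then \eqref{betah} becomes
\begin{equation}
\beta_g=\frac{128\,t^2g-245760\,t^3(t-1)^3}{\pi^2N}\,,
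\end{equation}
again as in \cite{KP}. Their value $g=15360$ corresponds to $h_*\simeq2q^2$.

\paragraph{The tricritical model.} At $t=0$ set $h=\sqrt{x_1}\,\eta/64$, so that $W=\eta\,(\phi_2^2)^3/(6(N-m)^2)$. Then
\begin{equation}
\beta_\eta=\frac{3\eta^2}{2\pi^2(N-m)}\Big(1-\frac\eta{192}\Big),
\end{equation}
and the stability bound is $\eta\leq16\pi^2$. These are the results of \cite{Pisarski,BMB}. They test the terms of \eqref{betah} that are non-linear in $h$.

\paragraph{The $O(N)$ model.} At $t=1$ and $h=0$, $\chi^3$ is a component of the traceless symmetric tensor of rank six. Equation \eqref{betah} gives it the anomalous dimension $128/(\pi^2N)$. This matches the known value $4\ell(3\ell-2)/(3\pi^2N)$ for rank $\ell=6$ \cite{LR}.

\paragraph{The marginal operator at equal ranks.} From \eqref{betat},
\begin{equation}
\gamma_{+-}\big|_{t=-1}=\frac cN\,(3d^2-9d+4)\,,\qquad \gamma_{+-}\big|_{t=1}=\frac cN\,(d^2-3d+4)\,.
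\end{equation}
The preprint \cite{CRSS} has instead $\frac c{2N}(6d^2-17d+4)$ and $\frac c{2N}(2d^2-5d+4)$, and places the zero of the first at $d\approx2.574$. In both cases the difference is $c(4-d)/(2N)$. This equals the contribution of their graph (e) for the $\sigma_+\sigma_-$ correlator, which suggests a missing factor of two in that graph. The difference is of order $\epsilon^2$, so a one-loop comparison does not detect it. The two-loop comparison above confirms our expressions.

\end{document}
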